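\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{Argyres-Douglas Theories of Type $A$, Exact $S^1$ Reductions,\\ and $R$ Symmetry Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buican and Nishinaka showed that the small $S^1$ limits of the Schur indices of the $(A_1,A_{2n-3})$ and $(A_1,D_{2n})$ theories are proportional to $S^3$ partition functions in which the $R$ symmetry mixes with topological symmetries. We find this mixing for the Argyres-Douglas theories $D_p(SU(N),Y)$, for all $p$ and $N$ and all partitions $Y$ with parts smaller than $p$. This class contains every $(A_{N-1},A_{M-1})$ and every $D_p(SU(N))$ theory. The mixing coefficients are differences of fractional parts of four-dimensional Coulomb branch dimensions. Starting from the standard expressions for the indices, we prove that the index divided by its Cardy factor converges to the resulting $S^3$ partition function, with constant of proportionality exactly one. As a consequence, the $SU(2)$ quantization condition of Buican and Nishinaka is sufficient, as well as necessary, for the absence of mixing in this class. Except in the theories that reduce to free twisted hypermultiplets, we also construct algebraically independent three-dimensional operators whose charges reproduce the whole four-dimensional Coulomb branch spectrum.
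\end{abstract}

\tableofcontents

\section{Introduction}

Argyres-Douglas (AD) theories \cite{AD} are four-dimensional $\CN=2$ superconformal field theories (SCFTs) with Coulomb branch operators of fractional dimension. A large supply of them comes from the $A_{N-1}$ $(2,0)$ theory on a sphere with one irregular and one regular puncture \cite{Xie,CDG}. We will study the theories $D_p(SU(N),Y)$, where $p\ge2$ labels an irregular puncture of type I and the partition $Y=[Y_1,Y_2,\dots]$ of $N$ labels the regular puncture. Our only assumption on these labels is
\begin{equation}\label{assume}
Y_I<p\quad\text{for all } I~.
\end{equation}
The choice $Y=[1^N]$ gives $D_p(SU(N))$, and $Y=[N]$ gives $(A_{N-1},A_{p-N-1})$. By the isomorphisms of \cite{BMSSS}, parts equal to $p$ can be deleted, and the type II theories obeying \eqref{assume} also belong to this class.

When $\gcd(p,N)=1$, the Schur index is the vacuum character of a $W$-algebra at boundary admissible level \cite{KW,SXY}. To write it down, let
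\begin{equation}
W_\ell=\left\{\tfrac{\ell-1}{2},\tfrac{\ell-3}{2},\dots,-\tfrac{\ell-1}{2}\right\}
\end{equation}
be the weights of the $\ell$-dimensional representation of $SU(2)$, with $W_0$ empty. Assign the flavor fugacity $q^{iz_I}$, with $z_I$ real, to the part $Y_I$. Let $\zeta_1,\dots,\zeta_N$ be the numbers $z_I+i\rho$ with $\rho\in W_{Y_I}$. Then
\begin{equation}\label{index}
\CI=\frac{(q;q)\,(q^p;q^p)^{N-1}\prod_{a\ne b}(q^{p+i\zeta_{ab}};q^p)}{\prod_{I,J}\prod_s(q^{1+s+iz_{IJ}};q)}~,
\end{equation}
where $(x;q)=\prod_{k\ge0}(1-xq^k)$, $\zeta_{ab}=\zeta_a-\zeta_b$, and $z_{IJ}=z_I-z_J$. The spin $s$ runs from $|Y_I-Y_J|/2$ to $(Y_I+Y_J)/2-1$ in unit steps. When $\gcd(p,N)>1$, the theory is a conformal gauging of coprime theories and hypermultiplets \cite{XY,GMS,BMSSS}. Its index is then an integral of products of the functions \eqref{index}, which we describe in section 5.

Now set $q=e^{-\beta}$ and let $\beta\to0$. One expects the index to approach the Cardy factor $e^{8\pi^2(c-a)/\beta}$ \cite{DK} times the $S^3$ partition function of the $S^1$ reduction \cite{reduction}. Buican and Nishinaka \cite{BN} discovered that, for the $(A_1,A_{2n-3})$ and $(A_1,D_{2n})$ theories, this partition function must be evaluated at imaginary Fayet-Iliopoulos (FI) parameters. They interpreted these parameters as a mixing of the four-dimensional $U(1)_R$ symmetry with topological symmetries, and used the mixing to map Coulomb branch operators to monopole operators. Their mixing was later recovered from the Coulomb branch index on lens spaces \cite{FPYY}. Dedushenko and Wang \cite{DW} extended the analysis to the $(A_1,A_{2n})$ and $(A_1,D_{2n+1})$ theories and to protected correlation functions. These four families make up the case $N=2$ of our class.

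For general $N$, the three-dimensional gauge theories are known \cite{BG,CGSW,GMS,BMSSS}. There are also TQFT proposals for the index \cite{BN2,Yang}, and its exponential growth rate has recently been computed in great generality \cite{Yang}. In the coprime case, the constant multiplying the exponential at $z_I=0$ is known as the asymptotic dimension of the $W$-algebra \cite{AvEM}. To our knowledge, however, the mixing has not been found for general $(p,N,Y)$, and the finite part of the index has not been matched with a partition function in this generality.

In this paper we do both. The $S^1$ reduction is a linear quiver with nodes $k=1,\dots,p-1$. Each node accounts for a tower of four-dimensional Coulomb branch operators, whose dimensions have a common fractional part $\alpha_k$. We find that the four-dimensional $U(1)_R$ generator becomes
\begin{equation}\label{mixing}
r=I_3^{L}+\sum_{k}\gamma_kJ_k~,\qquad \gamma_k=\frac{\alpha_{k-1}-\alpha_{k+1}}{2}~.
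\end{equation}
Here $I_3^L$ is the Cartan generator of the $R$ symmetry acting on the three-dimensional Coulomb branch, and $J_k$ is the topological charge of node $k$. The sum runs over the unitary nodes.\footnote{We choose signs so that $r$ is the dimension of a Coulomb branch operator in four dimensions and $I_3^L$ is the dimension of such an operator in three dimensions.} Our main result is
\begin{equation}\label{main}
\boxed{\ \lim_{\beta\to0}\,e^{-8\pi^2(c-a)/\beta}\,\CI_{D_p(SU(N),Y)}=Z_{S^3}\ }
\end{equation}
for all real values of the masses. The right-hand side, written out in \eqref{Z}, is the partition function of the quiver with the $R$ symmetry \eqref{mixing}. In \cite{BN} the comparison was made up to a factor independent of the masses. No factor has been dropped in \eqref{main}, so it also tests the sectors that have no flavor symmetry.

We take the expressions for the indices and the form of the quiver from the literature, where they rest on physical arguments. Given these expressions, \eqref{main} is a statement about explicit integrals, and we prove it in full.

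The paper is organized as follows. In section 2 we describe the quiver and its $R$ symmetry and show that $Z_{S^3}$ converges. In section 3 we determine when the mixing vanishes, which answers a question of \cite{BN} for our theories. Sections 4 and 5 prove \eqref{main} for $\gcd(p,N)=1$ and $\gcd(p,N)>1$ respectively. Section 6 concerns the map of Coulomb branch operators, and section 7 lists some open problems.

\section{The $R$ symmetry of the reduced theory}

Throughout the paper we write
\begin{equation}
m=\gcd(p,N)~,\qquad p=mu~,\qquad N=mn~,
\end{equation}
and we let $F_k$ be the number of parts of $Y$ equal to $k$. The data we need are contained in the numbers
\begin{equation}\label{Rk}
R_k=\sum_I\min(Y_I,k)-\frac{kN}{p}=N_k+\alpha_k~,\qquad k=0,\dots,p~,
\end{equation}
where $N_k$ is the integer part and $\alpha_k\in[0,1)$ is the fractional part. They satisfy
\begin{equation}\label{concave}
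R_0=R_p=0~,\qquad 2R_k-R_{k-1}-R_{k+1}=F_k~.
\end{equation}
Thus $R_k$ is concave in $k$ and positive for $0<k<p$. Since $\alpha_k\equiv-kn/u$ modulo one, the sequence $\alpha_k$ is independent of $Y$ and has period $u$. In one period it takes each of the values $0,\frac1u,\dots,\frac{u-1}{u}$ once.

The Seiberg-Witten curve is a deformation of $x^N+w^p=0$, with differential $x\,dw/w$. The coefficient of $w^kx^{N-j}$ has dimension $j-kN/p$, and the regular puncture allows it when $j\le\sum_I\min(Y_I,k)$ \cite{Xie,BMSSS}. The Coulomb branch generators therefore have dimensions
\begin{equation}\label{spectrum}
E(\mathcal O_{k,s})=\alpha_k+s~,\qquad 0<k<p~,\quad 1\le s\le N_k~,
\end{equation}
where $s=1$ is omitted if $\alpha_k=0$.

The $S^1$ reduction is described by a linear quiver \cite{CGSW,GMS,BMSSS}. Node $k$ has gauge group $SU(N_k)$ if $u$ divides $k$, and $U(N_k)$ otherwise. We call these nodes special and unitary respectively. Node $k$ has $F_k$ fundamental hypermultiplets, and adjacent nodes are joined by a bifundamental. A unitary node can be empty, but a special node always has $N_k\ge1$. We do not dualize the nodes that see $2N_k-1$ flavors, so any free twisted hypermultiplets are already contained in the quiver.

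\subsection{The partition function}

Mixing with $J_k$ appears on $S^3$ as an imaginary FI parameter \cite{FS,BN}. It is useful to write the coefficients in \eqref{mixing} as differences,
\begin{equation}\label{omega}
\gamma_k=\omega_k-\omega_{k+1}~,\qquad \omega_k=\frac{\alpha_{k-1}+\alpha_k}{2}-\frac{u-1}{2u}~,\qquad \Omega_\ell=\sum_{k=1}^{\ell}\omega_k~.
\end{equation}
The $\omega_k$ sum to zero over a period, so $\Omega_u=0$ and $\Omega_{\ell+u}=\Omega_\ell$. We also use the notation
\begin{equation}
\sh x=2\sinh\pi x~,\quad \ch x=2\cosh\pi x~,\quad \Delta(y)=\prod_{a<b}\sh(y_a-y_b)~,\quad \tr y=\sum_ay_a~.
\end{equation}
The matrix model of \cite{KWY} is then
\begin{equation}\label{Z}
\begin{split}
Z_{S^3}(z,\eta)={}&e^{2\pi\sum_I\Omega_{Y_I}z_I}\int\prod_{k=1}^{p-1}\frac{d^{N_k}y_k}{N_k!}\ \prod_{j=1}^{m-1}\delta(\tr y_{uj}-\eta_j)\\
&\times\prod_{k=1}^{p-1}\frac{\Delta(y_k)^2\,e^{-2\pi\gamma_k\tr y_k}}{\prod_{a,b}\ch(y_{k,a}-y_{k+1,b})\prod_{I:\,Y_I=k}\prod_a\ch(y_{k,a}-z_I)}~.
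\end{split}
\end{equation}
The $z_I$ are the masses of the fundamentals, and the $\eta_j$ are real masses for the baryonic symmetries of the special nodes. The prefactor and the factors $e^{-2\pi\gamma_{uj}\eta_j}$ together form a background flavor-$R$ Chern-Simons term, which equals one at zero mass.

\subsection{Monopole charges and convergence}

By the dimension formula of \cite{GW}, a bare monopole operator with flux $\mu$ has charge
\begin{equation}
r(\mu)=\sum_k\Big[\frac12\sum_{a,b}|\mu_{k,a}-\mu_{k+1,b}|+\frac{F_k}{2}\sum_a|\mu_{k,a}|-\sum_{a<b}|\mu_{k,a}-\mu_{k,b}|+\gamma_k\tr\mu_k\Big]
\end{equation}
under \eqref{mixing}. We regard this expression as a function of arbitrary real $\mu$, with no trace condition.

Suppose that $\mu$ has $d_k$ entries equal to one at node $k$, and that its other entries vanish. Set $d_0=d_p=0$ and $e_k=d_k-d_{k-1}$. Counting terms gives
\begin{equation}
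r(\pm\mu)=\frac12\sum_ke_k^2+\sum_kd_k\Big[\frac12(N_{k-1}+N_{k+1}+F_k-2N_k)\pm\gamma_k\Big]~.
\end{equation}
By \eqref{concave}, the combination in parentheses is $2\alpha_k-\alpha_{k-1}-\alpha_{k+1}$. Summing by parts, we obtain
\begin{equation}\label{charges}
r(\mu)=\sum_{k=1}^p\Big(\frac{e_k^2}{2}+e_k\alpha_k\Big)~,\qquad r(-\mu)=\sum_{k=1}^p\Big(\frac{e_k^2}{2}-e_k\alpha_{k-1}\Big)~.
\end{equation}
Since $\sum_ke_k=0$, we may subtract $\frac{u-1}{2u}$ from every $\alpha$ in these sums. The shifted values have modulus at most $\frac{u-1}{2u}$. Therefore $r(\pm\mu)\ge\frac1{2u}\sum_k|e_k|\ge\frac1u$ for $\mu\ne0$.

For real $y$, let $\mathbf 1_{y>t}$ be the vector with ones where the entries of $y$ exceed $t$, and zeros elsewhere. Term by term, we have
\begin{equation}
r(y)=\int_0^\infty dt\,\big[r(\mathbf 1_{y>t})+r(-\mathbf 1_{-y>t})\big]\ge\frac1u\max_{k,a}|y_{k,a}|~.
\end{equation}
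At fixed $z$, the second line of \eqref{Z} is bounded by a constant times $e^{-2\pi r(y)}$. Hence \eqref{Z} converges absolutely. It is positive, continuous in the masses, and integrable over $\eta$.

\section{The converse of the $SU(2)$ quantization condition}

It was argued in \cite{BN} that mixing is unavoidable if some Coulomb branch dimension does not lie in $\frac12\mathbb Z$. The converse was left as an open question. We claim that, for a theory in our class with a non-empty quiver, the following statements are equivalent:
\begin{enumerate}
\item[(i)] all the dimensions \eqref{spectrum} lie in $\frac12\mathbb Z$;
\item[(ii)] $\gamma_k=0$ at every non-empty unitary node;
\item[(iii)] $u\le2$.
\end{enumerate}

If $u\le2$, then every $\alpha_k$ is $0$ or $\frac12$ and every $\omega_k$ vanishes. So (iii) implies (i) and (ii).

Suppose instead that $u\ge3$. Then $2\gamma_k\equiv2n/u$ is not an integer, so no $\gamma_k$ vanishes. Both (i) and (ii) therefore fail if some non-empty node has $\alpha_k\notin\{0,\frac12\}$. To find such a node, start from any $k$ with $N_k\ge1$, and assume that $\alpha_k\in\{0,\frac12\}$. Then $\alpha_{k\pm1}\notin\{0,\frac12\}$ and $\alpha_{k-1}+\alpha_{k+1}=1$. In particular, $2\le k\le p-2$, and concavity gives $R_{k\pm1}\ge R_k/2\ge\frac12$. One of the two neighbors has fractional part smaller than $\frac12$, so its integer part is at least one. This neighbor is the required node.

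Combining the claim with \eqref{main}, we see that the quantization condition is sufficient in our class. Whenever (i) holds, the index reduces exactly to the partition function computed with the superconformal $\CN=4$ $R$ symmetry.

\section{$S^1$ reduction of the theories with $\gcd(p,N)=1$}

In this section we evaluate both sides of \eqref{main} in the coprime case. We will keep $m$ general in part of the three-dimensional computation, because we need it again in section 5.

By a string of length $\ell$ centered at $z$, we mean the list $z+i\rho$, $\rho\in W_\ell$, in order of decreasing $\rho$. Given strings of lengths $\ell_I$ with distinct real centers $z_I$, define
\begin{equation}\label{D}
D(z,\ell)=\prod_Ii^{\ell_I(\ell_I-1)/2}\prod_{I<J}h_{IJ}(z_{IJ})^{\min(\ell_I,\ell_J)}~,
\end{equation}
where $h_{IJ}=\sh$ if $\ell_I-\ell_J$ is even and $h_{IJ}=\ch$ if it is odd. For an entire antisymmetric function $\Psi$ of $\sum_I\ell_I$ variables, we set
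\begin{equation}
\langle\Psi\rangle_{(z,\ell)}=\frac{\Psi(\text{first string},\ \text{second string},\ \dots)}{D(z,\ell)}~.
\end{equation}
We will show that, for $m=1$, both sides of \eqref{main} equal
\begin{equation}\label{closed}
p^{-\frac{N-1}{2}}\,\frac{\Delta(\zeta/p)}{D(z,Y)}~,
\end{equation}
where the $\zeta_a$ are ordered string by string. The case of coincident $z_I$ follows because \eqref{Z} and the limit computed below are both continuous in $z$.

\subsection{The limit of the index}

The asymptotics of the Dedekind function and the limit $\Gamma_q\to\Gamma$ give
\begin{equation}\label{poch}
(q^s;q)=\frac{\sqrt{2\pi}}{\Gamma(s)}\,\beta^{\frac12-s}\,e^{-\frac{\pi^2}{6\beta}}\,(1+o(1))
\end{equation}
for fixed $s\ne0,-1,-2,\dots$. The denominator of \eqref{index} has $d_Y=\sum_{I,J}\min(Y_I,Y_J)$ factors. The exponentials from \eqref{poch} therefore combine into $e^{8\pi^2(c-a)/\beta}$, with
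\begin{equation}
24(c-a)=\frac{d_Y-1}{2}-\frac{N^2-1}{2p}~.
\end{equation}
This is the known value of the anomaly: it is the value for $D_p(SU(N))$ \cite{CDG}, minus the number $(N^2-d_Y)/2$ of Goldstone hypermultiplets \cite{GMS}.

The powers of $\beta$ cancel because $\sum_{I,J,s}(2s+1)=N^2$. Using $\Gamma(1+ix)\Gamma(1-ix)=2\pi x/\sh x$, we are left with
\begin{equation}\label{gammas}
\lim_{\beta\to0}e^{-8\pi^2(c-a)/\beta}\,\CI=p^{-\frac{N-1}{2}}\,\Delta(\zeta/p)\ (2\pi)^{\frac{N-d_Y}{2}}\,\frac{\prod_{I,J}\prod_s\Gamma(1+s+iz_{IJ})}{\prod_{a<b}\zeta_{ab}}~.
\end{equation}
For $I<J$, the differences $\zeta_{ab}$ between the two strings are $z_{IJ}+i\rho$, where $\rho\in W_{2s+1}$ and $s$ has the same range as in \eqref{index}. The reflection formula gives
\begin{equation}
\frac{\Gamma(1+s+iz_{IJ})\,\Gamma(1+s-iz_{IJ})}{\prod_{\rho\in W_{2s+1}}(z_{IJ}+i\rho)}=\frac{2\pi}{h_{IJ}(z_{IJ})}~.
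\end{equation}
There are $(d_Y-N)/2$ such factors, so the powers of $2\pi$ cancel. For $I=J$, the gamma functions give $\prod_{s<Y_I}s!$, and the differences within the string give $i^{Y_I(Y_I-1)/2}\prod_{s<Y_I}s!$. Thus \eqref{gammas} equals \eqref{closed}.

\subsection{Integrating over one node}

Determinant formulas for linear quivers were obtained in \cite{BP,NTY,GHP,Assel}. We need a version that allows complex FI parameters and underbalanced nodes, and we need its overall phase. We therefore derive it directly.

For $L+\nu$ variables $x$ and $L$ variables $y$, with $\nu\ge0$, there is a Cauchy-Vandermonde identity
\begin{equation}\label{cauchy}
\Lambda(x,y)\equiv\frac{\Delta(x)\Delta(y)}{\prod_{a,b}\ch(x_a-y_b)}=\det\big[\,G(x_a,y_b)\ \big|\ e^{2\pi\rho x_a}\big]~,\qquad G(x,y)=\frac{\sh^\nu x}{\ch^\nu y\,\ch(x-y)}~.
\end{equation}
The last $\nu$ columns are labeled by $\rho\in W_\nu$ in decreasing order. To prove \eqref{cauchy}, multiply row $a$ by $\prod_b\ch(x_a-y_b)$. Each column becomes a linear combination of the $e^{2\pi\rho x_a}$ with $\rho\in W_{L+\nu}$, so the two sides agree up to a function of $y$. That function is one, because both sides behave as $i^{\nu L}\Delta(x_{L+1},\dots,x_{L+\nu})/\prod_b\ch(x_b-y_b)$ when $x_b\to y_b+\frac i2$ for $b=1,\dots,L$.

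Next, let $f(y)=e^{2\pi i\kappa y}$, where
\begin{equation}\label{conditions}
|\mathrm{Im}\,\kappa|<\frac{\nu+1}{2}~,\qquad \ch\Big(\kappa+\frac{i\nu}{2}\Big)\ne0~.
\end{equation}
The integral $Gf(x)=\int dy\,G(x,y)f(y)$ converges for $|\mathrm{Im}\,x|<\frac12$. Under $y\to y+i$, its integrand is multiplied by $(-1)^{\nu+1}e^{-2\pi\kappa}$. Shifting the contour picks up the poles at $y=x+\frac i2$ and $y=\frac i2$. The residue at the second pole is $\sh^\nu x$ times a combination of derivatives of $1/\sh x$ of order less than $\nu$. We conclude that
\begin{equation}\label{Gf}
Gf(x)=\frac{f(x)}{\ch(\kappa+\frac{i\nu}{2})}+\big(\text{a linear combination of the } e^{2\pi\rho x},\ \rho\in W_\nu\big)~.
\end{equation}

Now let $\Psi(y)=\det[f_c(y_b)]$, where each $f_c(y)=e^{2\pi i\kappa_cy}$ obeys \eqref{conditions}. Expanding the determinants and integrating term by term (Andr\'eief's identity), we find
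\begin{equation}\label{K}
K\Psi(x)\equiv\int\frac{d^Ly}{L!}\,\Lambda(x,y)\Psi(y)=\det\big[\,Gf_c(x_a)\ \big|\ e^{2\pi\rho x_a}\big]=\frac{\det\big[\,f_c(x_a)\ \big|\ e^{2\pi\rho x_a}\big]}{\prod_c\ch(\kappa_c+\frac{i\nu}{2})}~.
\end{equation}
The last expression extends $K\Psi$ to an entire function.

\subsection{Adding the flavors}

The flavors are produced by evaluating \eqref{K} on strings. Take $M$ strings of lengths $\ell_I\ge1$, with $\sum_I\ell_I=L+\nu$ and $P=M-\nu\ge0$. We claim that
\begin{equation}\label{HW}
\langle K\Psi\rangle_{(z,\ell)}=\int\frac{d^Py}{P!}\,\frac{\Delta(y)^2}{\prod_{I:\,\ell_I=1}\prod_a\ch(z_I-y_a)}\ \langle\Psi\rangle_{(z,\ell-1),(y,1)}~.
\end{equation}
On the right-hand side each string has been shortened by one, and the $y_a$ have been appended as strings of length one. This identity is a matrix model form of the Hanany-Witten move (compare \cite{Assel}).

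To prove it, consider the difference operator
\begin{equation}
Tg(x)=i^{-\nu}g(x+\tfrac i2)+i^{\nu}g(x-\tfrac i2)~.
\end{equation}
It multiplies $e^{2\pi i\kappa x}$ by $\ch(\kappa+\frac{i\nu}{2})$. It therefore annihilates $e^{2\pi\rho x}$ for $\rho\in W_\nu$, and by \eqref{Gf} it sends $Gf_c$ to $f_c$.

Let $\epsilon_I=0$ for odd $\ell_I$ and $\epsilon_I=1$ for even $\ell_I$. The point $\tilde x_I=z_I+\frac i2\epsilon_I$ lies on the $I$th string, with $(\ell_I-1-\epsilon_I)/2$ points above it and $(\ell_I-1+\epsilon_I)/2$ points below it. In the first determinant in \eqref{K}, replace the $\ell_I$ rows of this string by the following rows: first the $\ell_I-1$ rows obtained by applying $T$ at the points of the shortened string, and then the row at $\tilde x_I$. This is a linear change of rows with determinant $i^{\nu\epsilon_I}(-1)^{(\ell_I-1+\epsilon_I)/2}$. Next, move the rows $\tilde x_I$ to the bottom, which gives the sign $\prod_{I<J}(-1)^{\epsilon_J}$.

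The upper rows now have the form $[\,f_c\,|\,0\,]$, evaluated on the shortened strings. We expand along these rows and apply Andr\'eief's identity to the complementary minors. The result is
\begin{equation}\label{rows}
K\Psi(\text{strings})=\prod_Ii^{\,\ell_I-1+(1-\nu)\epsilon_I}\prod_{I<J}(-1)^{\epsilon_J}\int\frac{d^Py}{P!}\,\Lambda(\tilde x,y)\,\Psi(\text{shortened strings},\,y)~.
\end{equation}
When $\epsilon_I=1$, the point $\tilde x_I$ is approached from below. This limit can be taken under the integral: the shortened string then contains $z_I$, so $\Psi$ vanishes at $y_a=z_I$ and cancels the pole of $\Lambda$.

Finally, we have $\sh(\tilde x_I-\tilde x_J)=i^{\epsilon_I-\epsilon_J}h_{IJ}(z_{IJ})$. Similarly, $\ch(\tilde x_I-y_a)$ is $\ch(z_I-y_a)$ for $\epsilon_I=0$ and $i\sh(z_I-y_a)$ for $\epsilon_I=1$. For $\ell_I\ge2$, these hyperbolic functions are the factors in \eqref{D} that couple $y_a$ to the shortened string. The total power of $i$ in \eqref{rows} is
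\begin{equation}
\sum_I\big[\ell_I-1+\epsilon_I\,(1-\nu+M-1-P)\big]=\sum_I(\ell_I-1)~.
\end{equation}
Since $D(z,\ell)/D(z,\ell-1)=\prod_Ii^{\ell_I-1}\prod_{I<J}h_{IJ}(z_{IJ})$, dividing \eqref{rows} by $D(z,\ell)$ gives \eqref{HW}.

\subsection{The partition function}

Define the non-negative integers
\begin{equation}
n_k=\Big\lceil\frac{kn}{u}\Big\rceil-\Big\lceil\frac{(k-1)n}{u}\Big\rceil=\frac nu+\alpha_k-\alpha_{k-1}~,\qquad k=1,\dots,p~.
\end{equation}
The definition \eqref{omega} of $\omega_k$ implies
\begin{equation}\label{ends}
\omega_k-\frac{n_k-1}{2}=\alpha_{k-1}-\frac{n-1}{2u}~,\qquad \omega_k+\frac{n_k-1}{2}=\alpha_k-1+\frac{n+1}{2u}~.
\end{equation}
As $\rho$ runs over $W_{n_k}$, the number $u(\omega_k+\rho)+\frac{n-1}{2}$ therefore runs from $u\alpha_{k-1}$ to $n-u+u\alpha_k$ in steps of $u$. These are all the integers in $[0,n-1]$ that are congruent to $u\alpha_{k-1}$ modulo $u$. Each residue occurs once in a period, so
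\begin{equation}\label{tiling}
\bigsqcup_{k=1}^u\big(\omega_k+W_{n_k}\big)=\frac1uW_n~.
\end{equation}
This is the main property of the mixing \eqref{mixing}.

Choose distinct real numbers $\sigma_1,\dots,\sigma_m$, and put $t_k=\sigma_{\lceil k/u\rceil}-i\omega_k$. Starting from $\Psi_p=1$, define functions $\Psi_k$ of $n_{k+1}+\dots+n_p$ variables by
\begin{equation}
\Psi_{k-1}(x)=e^{2\pi it_k\tr x}\,K\big[e^{-2\pi it_k\tr y}\,\Psi_k\big](x)~,
\end{equation}
where $\nu=n_k$. Repeated use of \eqref{K} gives
\begin{equation}\label{Psi0}
\Psi_0(x)=\pm\frac{\det\big[e^{2\pi i(t_l+i\rho)x_a}\big]}{\prod_{k<l}\prod_{\rho\in W_{n_l}}\ch\big(t_l-t_k+i\rho+\frac{in_k}{2}\big)}~,
\end{equation}
where the $N$ columns are labeled by $l=1,\dots,p$ and $\rho\in W_{n_l}$.

Let us check that \eqref{conditions} holds at each step, with $\kappa=t_l-t_k+i\rho$. By \eqref{tiling} we have $|\mathrm{Im}\,\kappa|\le|\omega_k|+\frac{n-1}{2u}$, and by \eqref{ends} this is smaller than $\frac{n_k+1}{2}$. If $k$ and $l$ lie in different periods, then $\mathrm{Re}\,\kappa\ne0$ and the second condition is automatic. If they lie in the same period, then \eqref{ends} and $\rho+\frac{n_l}{2}\in\mathbb Z+\frac12$ give
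\begin{equation}\label{sines}
\Big|\ch\Big(\kappa+\frac{in_k}{2}\Big)\Big|=|2\sin\pi(\alpha_k-\alpha_l)|=\Big|2\sin\frac{\pi(l-k)n}{u}\Big|\ne0~.
\end{equation}

We can also compute $\langle\Psi_0\rangle_{(z,Y)}$ by applying \eqref{HW} $p$ times. At step $k$, the strings are the $N_{k-1}$ previous integration variables and one string of length $Y_I-k+1$ for each $Y_I\ge k$. By \eqref{Rk}, the number of new variables is $N_{k-1}+\#\{I:Y_I\ge k\}-n_k=N_k$. The strings of length one supply the bifundamental and the $F_k$ fundamentals. The exponentials supply the factor $\exp[2\pi it_k(\tr y_{k-1}-\tr y_k+\sum_{Y_I\ge k}z_I)]$. The resulting multiple integral converges absolutely by section 2.2, and comparison with \eqref{Z} gives
\begin{equation}\label{fourier}
\langle\Psi_0\rangle_{(z,Y)}=e^{2\pi i\sum_Iz_I\sum_{k\le Y_I}\mathrm{Re}\,t_k}\int d^{m-1}\eta\ e^{2\pi i\sum_j(\sigma_{j+1}-\sigma_j)\eta_j}\,Z_{S^3}(z,\eta)~.
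\end{equation}

We now specialize to $m=1$ and $\sigma_1=0$, so that $Z_{S^3}=\langle\Psi_0\rangle_{(z,Y)}$. By \eqref{tiling}, the determinant in \eqref{Psi0} is $\pm\Delta(x/p)$. In the denominator, the factor \eqref{sines} with $l-k=d$ occurs $\sum_{l>d}n_l=N-\lceil dN/p\rceil$ times. The factors for $d$ and $p-d$ are equal, and their multiplicities add up to $N-1$. The denominator therefore has modulus
\begin{equation}\label{gauss}
\prod_{d=1}^{p-1}\Big|2\sin\frac{\pi dN}{p}\Big|^{\frac{N-1}{2}}=p^{\frac{N-1}{2}}~.
\end{equation}
Thus $\Psi_0(x)=p^{-(N-1)/2}\Delta(x/p)$, up to a constant phase that does not depend on $Y$. For $Y=[1^N]$ we have $\Psi_0(z)/\Delta(z)=Z_{S^3}>0$, so this phase is one. Hence $Z_{S^3}$ equals \eqref{closed} for every $Y$, which proves \eqref{main} in the coprime case.

As a non-Abelian example, take $D_3(SU(4))$. Its quiver is $[4]-U(2)-U(1)$, with $(\gamma_1,\gamma_2)=(-\frac16,\frac13)$. At zero mass, the integral over the $U(1)$ node leaves
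\begin{equation}
Z_{S^3}=\frac{1}{2\sqrt3}\int d^2y\,\frac{\sh(y_1-y_2)\sh\frac{y_1-y_2}{3}}{\ch^4y_1\ch^4y_2}=\frac{B(\frac23)^2-B(\frac13)^2}{\sqrt3}=3^{-\frac{15}{2}}~,
\end{equation}
where $B(s)=\int dy\,e^{2\pi sy}/\ch^4y=s(1-s^2)/(12\sin\pi s)$. This agrees with the value $3^{-3/2}\cdot3^{-6}$ of \eqref{closed}.

\section{$S^1$ reduction of the theories with $\gcd(p,N)>1$}

For $m>1$ we use the weakly coupled description of \cite{BMSSS} (see also \cite{XY,GMS}). In our notation, it is a chain of theories $\CT_j=D_u(SU(M_j),Y^{(j)})$, with $j=1,\dots,m$. The partition $Y^{(j)}$, whose size defines $M_j$, consists of
\begin{itemize}
\item $N_{u(j-1)}$ parts equal to $1$,
\item one part $Y_I-u(j-1)$ for each $I$ with $u(j-1)<Y_I<uj$,
\item $N_{uj}$ parts equal to $u-1$.
\end{itemize}
For $0<j<m$, an $SU(N_{uj})$ vector multiplet acts on the last group of parts of $Y^{(j)}$, on the first group of parts of $Y^{(j+1)}$, and on $F_{uj}$ fundamental hypermultiplets. If $u=1$, each $\CT_j$ is replaced by a bifundamental hypermultiplet.

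The numbers \eqref{Rk} for $\CT_j$ are $R_{u(j-1)+k}$ for $0<k<u$, since these solve the corresponding equations \eqref{concave}. In particular, $\CT_j$ has the same $\alpha_k$ as the full theory, and $\gcd(u,M_j)=1$.

We write the gauge fugacities as $w_{j,a}=q^{iy_{uj,a}}$, and we include the $m-1$ additional flavor fugacities by imposing $\prod_aw_{j,a}=q^{i\eta_j}$. The index is
\begin{equation}\label{gauged}
\CI=\int\prod_{j=1}^{m-1}\Big[d\mu(w_j)\,P.E.\Big(-\frac{2q}{1-q}\chi_{\rm adj}(w_j)+\frac{q^{1/2}}{1-q}\sum_{I:\,Y_I=uj}\sum_{a,\pm}(w_{j,a}q^{-iz_I})^{\pm1}\Big)\Big]\prod_{j=1}^m\CI_{\CT_j}~,
\end{equation}
where $d\mu$ is the normalized Haar measure, $P.E.$ is the plethystic exponential, and $\CI_{\CT_j}$ is given by \eqref{index}. At each node we eliminate one variable by setting $\tr y_{uj}=\eta_j$, and we let the others range over $[-\pi/\beta,\pi/\beta]$. In these variables we write $e^{-8\pi^2(c-a)/\beta}\,\CI=\int dy\,\Phi_\beta(y)$.

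\subsection{The limit of the integrand}

The anomaly $c-a$ is a sum over the constituents of the theory, so we can remove the Cardy factor of each constituent separately. Fix a generic $y$. By \eqref{poch}, a hypermultiplet with fugacity $q^{iy}$ then tends to $1/\ch y$. The vector multiplet and its Haar measure tend to $\Delta(y_{uj})^2/N_{uj}!$ times the Lebesgue measure. Indeed, for each Cartan direction, the factor $2\pi/\beta$ from $(q;q)^2$ cancels the Jacobian $\beta/2\pi$. For $u=1$, this already gives the integrand of \eqref{Z}.

For $u>1$, section 4 shows that $\CI_{\CT_j}$ tends to the integral over the unitary nodes $u(j-1)<k<uj$ of our quiver. The variables of the two adjacent special nodes appear there as masses. It remains to collect the prefactors of these integrals. The mass $z_I$ comes with $e^{2\pi\Omega_{Y_I}z_I}$, because $\Omega$ has period $u$ and vanishes at multiples of $u$. The special node $k=uj$ receives
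\begin{equation}
e^{2\pi(\Omega_{u-1}+\Omega_1)\tr y_k}=e^{2\pi(\omega_{k+1}-\omega_k)\tr y_k}=e^{-2\pi\gamma_k\tr y_k}
\end{equation}
from its two neighbors. Therefore $\Phi_\beta$ converges almost everywhere to the integrand of \eqref{Z}, with the unitary nodes integrated out.

\subsection{Exchanging the limit and the integral}

Pointwise convergence is not enough, since holonomies far from the identity can dominate an index at small $\beta$ \cite{Ardehali}. We will exclude this possibility by proving that
\begin{equation}\label{dominate}
|\Phi_\beta(y)|\le C\,e^{-\lambda\max|y|}
\end{equation}
on the integration domain, where the maximum is over the independent variables and $C,\lambda>0$ do not depend on small $\beta$.

The first step is to relate the integrand to that of a Lagrangian theory with $q$ replaced by $Q=q^u$. Such a relation was found for $u=2$ in \cite{BLN}. Let $[\ell]=\sum_{\rho\in W_\ell}q^\rho$. For a coprime theory with $p=u$, parts $\ell_I$ and fugacities $v_I$, performing the sum over $s$ turns \eqref{index} into
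\begin{equation}\label{PE}
P.E.\Big[\frac{Q^{1/2}}{1-Q}\Big(\sum_{I,J}\,[\min(\ell_I,\ell_J)]\,[u-\max(\ell_I,\ell_J)]\,\frac{v_I}{v_J}-[u-1]\Big)\Big]~.
\end{equation}
We can now read off all the terms of \eqref{gauged} that depend on the gauge fugacities.

The adjoint of $SU(N_{uj})$ appears in each of $\CT_j$ and $\CT_{j+1}$ with coefficient
\begin{equation}
\frac{Q^{1/2}[u-1]}{1-Q}=\frac{q}{1-q}-\frac{Q}{1-Q}~.
\end{equation}
Adding the vector multiplet leaves $-2Q/(1-Q)$. The bifundamental of two successive gauge groups appears with coefficient $Q^{1/2}/(1-Q)$. A part with $|Y_I-uj|<u$ contributes a fundamental and its conjugate, with coefficient $Q^{1/2}[u-|Y_I-uj|]/(1-Q)$. This last formula includes the free hypermultiplets, which have $Y_I=uj$.

These are the letters of a special unitary quiver with fugacity $Q$, whose $j$th node has
\begin{equation}\label{balance}
f_j=\sum_I\max(u-|Y_I-uj|,0)=2N_{uj}-N_{u(j-1)}-N_{u(j+1)}
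\end{equation}
fundamentals. Their fugacities are $q^{iz_I+\rho}$, with $|\rho|\le\frac{u-1}{2}$. For $u=1$, the same description holds directly.

To estimate this integrand, put $b=u\beta$ and $\tilde Q=e^{-4\pi^2/b}$. The modular transformation of the theta function reads
\begin{equation}
\begin{split}
\theta(v)&\equiv e^{\frac{\pi^2}{3b}}\,(Q^{\frac12+iv};Q)(Q^{\frac12-iv};Q)\\
&=e^{-\frac{b}{24}-\frac{bv^2}{2}}\,\ch v\,\prod_{g\ge1}(1+\tilde Q^ge^{2\pi v})(1+\tilde Q^ge^{-2\pi v})~.
\end{split}
\end{equation}
Let $\vartheta(x)$ be the function of period one that equals $|x|-x^2$ for $|x|\le\frac12$. The formula above, applied for $|\mathrm{Re}\,v|\le\pi/b$ and extended by periodicity, shows that
\begin{equation}\label{thetabound}
|\theta(v)|\,\exp\Big[-\frac{2\pi^2}{b}\,\vartheta\Big(\frac{b\,\mathrm{Re}\,v}{2\pi}\Big)\Big]
\end{equation}
is bounded above for $|\mathrm{Im}\,v|\le\frac12$ and bounded away from zero for $|\mathrm{Im}\,v|\le\frac{u-1}{2u}$. Both bounds are uniform at small $b$.

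We have shown that $\Phi_\beta=A_\beta\,\Theta_\beta(y)$, where $A_\beta$ is independent of $y$ and $\Theta_\beta$ is a ratio of theta functions. Each root contributes a factor $\theta(v)$ with $\mathrm{Im}\,v=\frac12$. Each hypermultiplet contributes $1/\theta(v)$ with $|\mathrm{Im}\,v|\le\frac{u-1}{2u}$. At a generic point, $\Phi_\beta$ has a finite limit and $\Theta_\beta$ has a non-zero limit, so $A_\beta$ is bounded. The masses $z_I$ shift the arguments of $\vartheta$ by $O(\beta)$. Since $\vartheta$ is Lipschitz, they change the estimate \eqref{thetabound} only by bounded factors. With $x_{j,a}=\beta y_{uj,a}/2\pi$, we obtain $|\Phi_\beta|\le Ce^{-2\pi^2V(x)/b}$, where
\begin{equation}
V(x)=\sum_{j=1}^{m-1}\Big[\sum_{a,a'}\vartheta(x_{j,a}-x_{j+1,a'})+f_j\sum_a\vartheta(x_{j,a})-\sum_{a,a'}\vartheta(x_{j,a}-x_{j,a'})\Big]~.
\end{equation}
Up to normalization, this is the Rains function \cite{Rains,Ardehali} of the auxiliary quiver.

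The function $V$ is a sum of squares. To see this, insert the Fourier series $\vartheta(x)=\sum_{g\ge1}(1-\cos2\pi gx)/\pi^2g^2$, and define
\begin{equation}
E_j(g)=\sum_a\big(1-e^{2\pi igx_{j,a}}\big)~,\qquad E_0=E_m=0~.
\end{equation}
The terms linear in $E_j$ cancel by \eqref{balance}, and the quadratic terms give
\begin{equation}
V(x)=\sum_{g\ge1}\frac{1}{2\pi^2g^2}\sum_{j=0}^{m-1}|E_{j+1}(g)-E_j(g)|^2~.
\end{equation}
By the Cauchy-Schwarz inequality, the inner sum is at least $|E_j(g)|^2/m$ for each $j$. Moreover, $|E_j(g)|\ge\mathrm{Re}\,E_j(g)\ge1-\cos2\pi gx_{j,a}$ for each $a$. For $|x_{j,a}|\le\frac12$, we conclude that
\begin{equation}
V(x)\ge\frac1{2m}\sum_{g\ge1}\frac{(1-\cos2\pi gx_{j,a})^2}{\pi^2g^2}=\frac1{2m}\Big(2\vartheta(x_{j,a})-\frac12\vartheta(2x_{j,a})\Big)=\frac{|x_{j,a}|}{2m}~.
\end{equation}
This proves \eqref{dominate} with $\lambda=\pi/2p$. Dominated convergence now completes the proof of \eqref{main}.

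\subsection{The $(A_{N-1},A_{p-N-1})$ theories and their mirrors}

The results of \cite{BN} were stated in terms of mirror theories. Let us put our result for $Y=[N]$ in the same form. Here $n<u$, every $n_k$ is $0$ or $1$, and we may set $z_1=0$. In one period, the $\omega_k$ with $n_k=1$ make up $W_n/u$, by \eqref{tiling}. We have $n_k=0$ exactly when $u\alpha_k<u-n$, so by \eqref{ends} the remaining $\omega_k$ make up $W_{u-n}/u$.

On a single string, the determinant in \eqref{Psi0} is a Vandermonde determinant. Up to a phase, it cancels the factors of the denominator with $n_k=n_l=1$. Therefore \eqref{fourier} says that the Fourier transform of $Z_{S^3}$ is $\prod1/\ch(t_l-t_k)$, where the product runs over $k<l$ with $n_k=0$ and $n_l=1$. There is no leftover phase, because both expressions are positive in the limit where all $\sigma_j$ coincide. Inverting the transform, with $\xi_j=\sigma_{j+1}-\sigma_j$, we find
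\begin{equation}\label{mirror}
Z_{S^3}=Z_0^m\int d^{m-1}\xi\ e^{-2\pi i\,\xi\cdot\eta}\prod_{j<j'}\ \prod_{\rho\in W_n}\ \prod_{\rho'\in W_{u-n}}\frac{1}{\ch\big(\sigma_{j'}-\sigma_j+\frac iu(\rho+\rho')\big)}~,
\end{equation}
where
\begin{equation}
Z_0=\prod_{\substack{1\le k<l\le u\\ n_k=0,\ n_l=1}}\frac{1}{2\cos\pi(\omega_k-\omega_l)}~.
\end{equation}
The counting above \eqref{gauss} shows that a period contains $(n-1)(u-1)/2$ pairs $k<l$ with $n_l=1$. Of these, $n(n-1)/2$ have $n_k=1$. So $Z_0$ has $(n-1)(u-n-1)/2$ factors.

Equation \eqref{mirror} is the partition function of the mirror proposed in \cite{GMS}. That theory is a complete graph with $m$ Abelian nodes and edge multiplicity $n(u-n)$, together with $m(n-1)(u-n-1)/2$ free hypermultiplets. Our formula supplies the imaginary masses of all its fields, including the free ones.

For $N=2$ and $p=2u$, we recover the $(A_1,A_{2u-3})$ theory. The mirror is SQED with $u-1$ flavors, whose masses $iW_{u-1}/u$ are the ones found in \cite{BN}. With the normalization restored, the result of \cite{BN} reads
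\begin{equation}
\lim_{\beta\to0}e^{-\frac{\pi^2}{3\beta}}\,\CI_{(A_1,A_{2u-3})}=\int d\xi\,e^{-2\pi i\xi\eta}\,\frac{\sinh\pi\xi}{\sinh\pi u\xi}=\frac1u\,\frac{\sin\frac\pi u}{\cosh\frac{2\pi\eta}{u}+\cos\frac\pi u}~.
\end{equation}

\section{Comments on the operator map}

We now show that the mixing which reproduces the Schur index also reproduces the spectrum \eqref{spectrum}. In this section we exclude the case $m=1$, $Y=[N]$. These theories have no Higgs branch and reduce to free twisted hypermultiplets \cite{GMS}.

At a special node, the Casimirs $\tr\phi_k^s$ of the vector multiplet scalar have $r=s$ for $s=2,\dots,N_k$, as required. The unitary nodes fall into segments $u(j-1)<k<uj$. By concavity, the non-empty nodes of a segment form an interval. If there are any, this interval reaches one end of the segment. For $m>1$, the reason is that the segment is adjacent to a special node, which has $R_k\ge1$. For $m=1$, the alternative is that $R_{p-1}=N/p$ and $R_1=\#\{I\}-N/p$ are both smaller than one. This forces $Y=[N]$, which we have excluded.

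Suppose that the interval reaches the right end of the segment. For a node $k$ in the interval, consider the monopole with flux $(1,0,\dots,0)$ at each of the nodes $k,\dots,uj-1$. By \eqref{charges}, its charge is $1+\alpha_k-\alpha_{uj}=1+\alpha_k$. If the interval reaches only the left end, we use flux $(-1,0,\dots,0)$ at the nodes $u(j-1)+1,\dots,k$, and the charge is again $1+\alpha_k$. In either case, we dress the monopole with the $(s-1)$th power of the component of $\phi_k$ along the flux, and we call the result $\mathcal V_{k,s}$. Then
\begin{equation}\label{map}
r(\mathcal V_{k,s})=\alpha_k+s=E(\mathcal O_{k,s})~,\qquad s=1,\dots,N_k~.
\end{equation}
The topological charges of the $\mathcal V_{k,1}$ form a triangular matrix in each segment. Hence \eqref{mixing} is the only mixing with the $J_k$ for which \eqref{map} holds.

These operators obey no chiral ring relations. To see this, we use the abelianized description of the Coulomb branch \cite{BDG}. Let $v_{k,a}$ be the Abelian monopole with a single unit of flux of the chosen sign. The $v_{k,a}$ are algebraically independent over the field of rational functions of the $\phi_{k,a}$. An Abelian monopole with flux at several nodes is the product of the corresponding $v$'s, times a non-zero rational function of $\phi$. Since our fluxes are minuscule, there is no bubbling, and
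\begin{equation}
\mathcal V_{k,s}=\sum_{a=1}^{N_k}\phi_{k,a}^{s-1}\,v_{k,a}\,U_{k,a}~.
\end{equation}
Here $U_{k,a}$ is non-zero, and it depends only on $\phi$ and on the $v$'s of the nodes closer to the chosen end. The Vandermonde matrix $\phi_{k,a}^{s-1}$ is invertible, so we can solve for the $v_{k,a}$ one node at a time. The $\mathcal V_{k,s}$ are therefore algebraically independent over the rational functions of $\phi$.

It follows that the $\mathcal V_{k,s}$ and the Casimirs of the special nodes generate a polynomial subring of the three-dimensional chiral ring. When graded by \eqref{mixing}, this subring is isomorphic to the four-dimensional Coulomb branch chiral ring. For the $(A_1,A_{2u-3})$ theory, the generators are dimension one monopoles associated with roots of the topological $SU(u-1)$ symmetry, as in \cite{BN}.

This argument does not determine the image of $\mathcal O_{k,s}$ under the renormalization group flow. That image could involve other operators with the same charge.

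\section{Conclusions}

We have given a single formula, \eqref{mixing}, for the $R$ symmetry mixing in the $S^1$ reductions of the $D_p(SU(N),Y)$ theories. With this mixing, the $S^3$ partition function is exactly the finite part of the Schur index at small $\beta$. The mixing vanishes precisely when the Coulomb branch dimensions lie in $\frac12\mathbb Z$. Apart from the free reductions, it also assigns the four-dimensional dimensions to an explicit set of independent Casimirs and monopole operators.

Several questions remain open:
\begin{itemize}
\item Which combinations of operators with the charges \eqref{map} are the images of the four-dimensional generators? What are the images when the reduction is free?
\item Does the same mixing relate the full superconformal index to the partition function on the squashed sphere?
\item Our class does not contain the general type III theories, or the theories built from other Lie algebras or twisted punctures. The indices proposed in \cite{Yang} are a natural starting point for the former. Is the mixing again fixed by the fractional parts of the dimensions?
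\item Is the $SU(2)$ quantization condition sufficient for the absence of mixing in every $\CN=2$ SCFT whose reduction has a finite $S^3$ partition function?
\end{itemize}

\end{document}
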